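\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\pr{\mathbb P}
\newcommand\Erw{\mathbb E}
\newcommand\Po{\mathrm{Po}}
\newcommand\po{\mathrm{po}}
\newcommand\eps{\varepsilon}
\newcommand\one{\mathbf 1}
\newcommand\G{\boldsymbol G}
\newcommand\cN{\mathcal N}
\newcommand\cE{\mathcal E}
\newcommand\cS{\mathcal S}
\newcommand\va{\boldsymbol a}
\newcommand\vb{\boldsymbol b}
\newcommand\vc{\boldsymbol c}
\newcommand\ve{\boldsymbol e}
\newcommand\vg{\boldsymbol g}
\newcommand\vr{\boldsymbol r}
\newcommand\vt{\boldsymbol t}
\newcommand\vw{\boldsymbol w}
\newcommand\vnu{\boldsymbol\nu}
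\newcommand\scal[2]{\langle #1,#2\rangle}

\begin{document}

\title{A short proof of the local limit theorem for the $k$-core of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the multivariate local limit theorem of Coja-Oghlan, Cooley, Kang and Skubch for the $k$-core of the Erd\H os--R\'enyi random graph. Like the original, the proof counts fixed points of Warning Propagation. However, one generating function estimate takes the place of the case analysis of small `flipping structures', and one count of cycles delivers all the Poisson parameters. The covariance matrix, previously found by computer algebra, is obtained in closed form from two rank-one updates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The $k$-core problem}
Every graph has a unique maximal subgraph, possibly empty, in which all degrees are at least $k$. This is its \emph{$k$-core}. For $k\geq3$, Pittel, Spencer and Wormald~\cite{PSW} located the average degree at which a sparse random graph acquires a non-empty $k$-core, and they proved a law of large numbers for its order (number of vertices) and size (number of edges). Simpler proofs followed~\cite{CW,JL1,Molloy,Riordan}. Janson and Luczak~\cite{JL2} showed that the fluctuations are Gaussian, and Anastos, Erde, Kang and Pfenninger~\cite{AEKP} recently gave a short proof of a central limit theorem for the order.

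Point probabilities are harder to obtain. They were determined by Coja-Oghlan, Cooley, Kang and Skubch~\cite{CCKS}, whose main result is a local limit theorem for the order, the size and two parameters that describe how the core is attached to the rest of the graph. Their proof, the only one we know of, is long and ends with a computer calculation. The purpose of this paper is to prove the same theorem in a few pages and by hand. No earlier result about the $k$-core is used.

\subsection{A local limit theorem}
Fix $k\geq3$ and $d>0$, and let $\G$ be a uniformly random graph on $[n]$ with $m=\lceil dn/2\rceil$ edges. Write $p=p(d,k)$ for the largest fixed point in $[0,1]$ of
\[\phi(x)=\pr[\Po(dx)\geq k-1],\]
and put $d_k=\inf\{d:p(d,k)>0\}$. For $d>d_k$ let
\[\bar p=1-p,\qquad q=\pr[\Po(dp)=k-1]/p,\qquad\gamma=(k-1)q.\]
We begin with the statement about the order $X$ and the size $Y$ of the $k$-core of $\G$.

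\begin{theorem}\label{thm:two}
Let $k\geq3$, $d>d_k$ and $\xi>0$, and let $R$ consist of rows and columns $2$ and $4$ of the matrix $Q$ in \eqref{eq:Q} below. Uniformly for integers $x,y$ with $|x-np(1-q)|+|y-mp^2|\leq\xi\sqrt n$,
\[\pr[X=x,\,Y=y]\sim\frac{\exp(-\frac n2\scal{R^{-1}\delta}{\delta})}{\pi dn\sqrt{\det R}},\qquad\text{where }\delta=\begin{pmatrix}x/n-p(1-q)\\y/m-p^2\end{pmatrix}.\]
\end{theorem}

This is \cite[Theorem~1.1]{CCKS}, with $R^{-1}$ in the role of the matrix $\mathcal Q$ there. (The entries printed for $\mathcal Q$ in the arXiv version are those of $dR$. The form above is the one consistent with \cite[Theorem~1.4]{CCKS}.)

\subsection{Warning Propagation}
The other two parameters come from a message passing algorithm. Each edge $vw$ carries two messages $\mu_{v\to w},\mu_{w\to v}\in\{0,1\}$. They all start at $1$ and are updated simultaneously, round after round, by the rule
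\[\mu_{v\to w}\leftarrow\one\{\text{at least $k-1$ neighbours $u\neq w$ of $v$ have }\mu_{u\to v}=1\}.\]
The messages can only decrease, so they converge. In the limit, let $n_\star$ be the number of vertices that receive exactly $k-1$ ones, and $n_1$ the number that receive at least $k$. Let $m_{ab}$ be the number of ordered pairs $(v,w)$ of adjacent vertices with $\mu_{w\to v}=a$ and $\mu_{v\to w}=b$. We call $\vw(\G)=(n_\star,n_1,m_{10},m_{11})$ the \emph{profile} of $\G$. As we recall in Section~\ref{sec:plant}, $X=n_1$ and $Y=m_{11}/2$.

Vectors are treated as columns, and $^*$ denotes the transpose. Define
\begin{align*}
\vnu&=(pq,\ p(1-q),\ p\bar p,\ p^2),&\ve&=(1,1,0,0),\\
\vg&=(\gamma-dpq,\ dpq,\ \bar p-p\gamma,\ p(1+\gamma)),&\vr&=(-dq,\ dq,\ -\gamma,\ 1+\gamma),
\end{align*}
and
\begin{gather}
\Sigma=\begin{pmatrix}
pq&0&p\gamma/d&0\\
0&p(1-q)&0&p^2\\
p\gamma/d&0&p^2\bar p+p(\bar p-p\gamma)/d&0\\
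0&p^2&0&p^3+p^2(1+\gamma)/d
\end{pmatrix}-\vnu\vnu^*,\label{eq:Sigma}\\
Q=T\Big(\Sigma+\frac{p^2}{d(1-\gamma)}\vr\vr^*-\frac{2p^2}d\vg\vg^*\Big)T^*,\qquad T=I+\frac{\vg\ve^*}{1-\gamma}.\label{eq:Q}
\end{gather}
The main theorem reads as follows.

\begin{theorem}[{\cite[Theorem~1.4]{CCKS}}]\label{thm:main}
Let $k\geq3$, $d>d_k$ and $\xi>0$. Then $\gamma<1$ and $Q$ is positive definite. For $\vw=(n_\star,n_1,m_{10},m_{11})\in\mathbb Z^4$ put
\[\Delta=\Delta(\vw)=\Big(\frac{n_\star}n,\frac{n_1}n,\frac{m_{10}}{2m},\frac{m_{11}}{2m}\Big)-\vnu.\]
Uniformly for all $\vw$ with $m_{11}$ even and $|\Delta|\leq\xi/\sqrt n$,
\[\pr[\vw(\G)=\vw]=\frac{\exp(-\frac n2\scal{Q^{-1}\Delta}{\Delta})}{2(\pi dn)^2\sqrt{\det Q}}+o(n^{-2}).\]
\end{theorem}

In \cite{CCKS} the matrix $Q$ is specified by a table of its ten distinct entries. Remark~\ref{rem:table} matches that table with \eqref{eq:Q}.

\subsection{Techniques, outline and further related work}
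The overall plan is due to Coja-Oghlan, Cooley, Kang and Skubch~\cite{CCKS}, who built on their earlier study~\cite{mantle}. One counts multigraphs equipped with \emph{some} fixed point of the update rule. Then one finds the probability that the multigraph is simple and that the fixed point is the one reached by the algorithm. Our planted model is a version of their algorithm {\tt Forge}. The insight that only short cycles affect this probability is also theirs, as is the use of a branching process to exclude obstructions of linear size. The simplifications are the following.
\begin{enumerate}
\item The bulk of the work in \cite[Sections~4.2, 4.3 and~4.5.1]{CCKS} goes into obstructions of intermediate size. These are split into eight cases according to their numbers of leaves, components and so on, and are counted with the help of forests and Stirling numbers. We retain nothing but a degree condition. All shapes are then covered by the single estimate \eqref{eq:gf}. This kind of estimate is familiar from the study of stopping sets in coding theory~\cite{OVZ}, from which we borrow the name.
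\item In \cite[Section~4.4]{CCKS} seven kinds of cycles, loops and double edges are counted separately. We classify a cycle by the messages that enter it from outside. One formula then covers all cases, and it explains why the probability of being simple is the same as without planting.
\item We write the number of fixed points exactly in terms of a four-dimensional random walk and four Poisson probabilities. The resulting quadratic form can be inverted by hand, which removes the computer algebra from \cite[Section~5]{CCKS}.
\end{enumerate}
We use the random allocation model of multigraphs, which Cain and Wormald~\cite{CW} applied to cores. General results on Warning Propagation and on deletion processes can be found in \cite{CLR,DPS}; they concern laws of large numbers.

Section~\ref{sec:plant} introduces the planted model. Section~\ref{sec:strategy} reduces Theorem~\ref{thm:main} to two propositions, which are proved in Sections~\ref{sec:success} and~\ref{sec:count}. Passing to Theorem~\ref{thm:two} requires a tail bound, which is not spelled out in~\cite{CCKS}. We supply it in Section~\ref{sec:two}, which plays no part in the proof of the main theorem.

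\subsection{Notation and preliminaries}
We fix $k\geq3$ and $d>d_k$ for the rest of the paper. Uniform statements are proved by considering an arbitrary admissible sequence $\vw=\vw(n)$. Let $p_0=1$ and $p_{t+1}=\phi(p_t)$. Since $\phi$ is increasing and continuous, $p_t\downarrow p$.

\begin{fact}\label{fact:gamma}
We have $0<p<1$, and $\phi'(x)\leq\phi'(p)=\gamma<1$ for all $x\in[p,1]$.
\end{fact}
\begin{proof}
The function $\phi'(x)=d\,\pr[\Po(dx)=k-2]$ is unimodal and equals $\gamma$ at $p$. Choose $d'<d$ with $p'=p(d',k)>0$. Then $\phi(p')>p'$ and $\phi(1)<1$, so $p'<p<1$. By the mean value theorem, $\phi'>1$ at a point of $(0,p')$ and $\phi'<1$ at a point of $(p',p)$. From the latter point on, $\phi'$ must be decreasing.
\end{proof}

The letter $Z$ denotes a $\Po(dp)$ variable. With $(z)_j$ the falling factorial, we have
\begin{equation}\label{eq:Z}
\pr[Z=k-2]=\gamma/d,\quad\pr[Z=k-1]=pq,\quad\pr[Z\geq k-1]=p,\quad\Erw[(Z)_jf(Z-j)]=(dp)^j\,\Erw f(Z).
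\end{equation}
We need the local limit theorem for random walks.

\begin{theorem}[{\cite[\S22]{BR}, \cite{Richter}}]\label{thm:walk}
Let $S_n$ be the sum of $n$ independent copies of a random vector $U\in\mathbb Z^4$ with covariance matrix $C$ and with $\Erw e^{|U|}<\infty$. Suppose that the support of $U$ contains $0$ and generates $\mathbb Z^4$ as a group. Then $C$ is positive definite, and if $\vw\in\mathbb Z^4$ and $\delta=\vw/n-\Erw U\to0$, then
\[\pr[S_n=\vw]\sim(2\pi n)^{-2}(\det C)^{-1/2}\exp\big(-\tfrac n2\scal{C^{-1}\delta}\delta+O(n|\delta|^3)\big).\]
\end{theorem}

Only the classical range $\delta=O(n^{-1/2})$ is needed for Theorem~\ref{thm:main}. From now on $S_n$ refers to the step $U(Z)$, where
\[U(z)=(\one\{z=k-1\},\ \one\{z\geq k\},\ z\one\{z<k\},\ z\one\{z\geq k\}).\]
Here $U(0)=0$, and $U(1),U(k-1),U(k),U(k+1)$ generate $\mathbb Z^4$. By \eqref{eq:Z}, dividing the last two coordinates of $U(Z)$ by $d$ gives a vector with mean $\vnu$ and covariance matrix $\Sigma$. Hence $\Sigma$ is positive definite. As $2m=dn+O(1)$, for $\Delta\to0$ we get
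\begin{equation}\label{eq:walk}
\pr[S_n=\vw]\sim\frac{\exp(-\frac n2\scal{\Sigma^{-1}\Delta}\Delta+O(n|\Delta|^3))}{(2\pi dn)^2\sqrt{\det\Sigma}}.
\end{equation}

We also use two textbook facts. The first is the method of moments~\cite[Theorem~6.10]{JLR}: finitely many counting variables converge to independent Poisson variables if all their joint factorial moments converge to the corresponding Poisson values. The second is local convergence (see e.g.\ \cite{Hofstad}). Consider a multigraph on $N$ vertices with $(c+o(1))N/2$ edges whose ends are independent and uniform. To any fixed depth, the neighbourhood of a vertex converges in distribution to a Galton--Watson tree with offspring $\Po(c)$, and that of an edge to two independent such trees joined by the edge. The vertices met are a uniform sample. So if the vertices have deterministic marks from a finite set, with convergent frequencies, then the marks in the limit are independent with those frequencies.

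\section{Planting a fixed point}\label{sec:plant}

Take $2m$ \emph{half-edges}, paired once and for all into $m$ edges $\{h,\bar h\}$. A map $\sigma$ from the half-edges to $[n]$ defines a multigraph $G_\sigma$. Every simple graph with $m$ edges arises from $2^mm!$ maps. Thus for uniformly random $\sigma$, the multigraph $G_\sigma$ conditioned on being simple is distributed as $\G$, and
\begin{equation}\label{eq:simple}
\pr[G_\sigma\text{ is simple}]=\Big(1-\frac1n\Big)^m\prod_{i<m}\Big(1-i\Big/\binom n2\Big)\to e^{-d/2-d^2/4}.
\end{equation}

A \emph{message vector} $\mu$ assigns a bit $\mu_h$ to each half-edge. The vertex $\sigma(h)$ receives $\mu_h$ and sends $\mu_{\bar h}$ through $h$. We say that $h$ has \emph{type} $ab$ if $\mu_h=a$ and $\mu_{\bar h}=b$. The \emph{load} of a vertex $v$ is $Z_v=\sum_{h:\sigma(h)=v}\mu_h$. Let $\cN_0,\cN_\star,\cN_1$ be the sets of vertices of load at most $k-2$, exactly $k-1$ and at least $k$. The profile of $(\sigma,\mu)$ consists of $|\cN_\star|$, $|\cN_1|$ and the numbers of half-edges of types $10$ and $11$. Warning Propagation iterates the monotone map
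\[(W\mu)_{\bar h}=\one\{Z_{\sigma(h)}-\mu_h\geq k-1\}.\]
Its outcome $\mu^\sigma=\lim_tW^t\one$ is a fixed point, and by monotonicity
\begin{equation}\label{eq:max}
\mu\leq W\mu\quad\Longrightarrow\quad\mu\leq\mu^\sigma.
\end{equation}
The equation $\mu=W\mu$ says precisely that the half-edges are placed as follows:
\begin{equation}\label{eq:rules}
\text{type $11$ in }\cN_1,\qquad\text{type $10$ in }\cN_0\cup\cN_\star,\qquad\text{type $01$ in }\cN_\star\cup\cN_1,\qquad\text{type $00$ in }\cN_0.
\end{equation}
In particular, the $11$-edges of $\mu^\sigma$ form a subgraph on $\cN_1$ with minimum degree at least $k$. It is the whole $k$-core, by \eqref{eq:max} applied to the indicator of the half-edges of the core.

Given $\vw$ with $m_{11}$ even, we write
\[n_0=n-n_\star-n_1,\quad m_{01}=m_{10},\quad m_{00}=2m-2m_{10}-m_{11},\quad\theta=\frac{n_\star+n_1}n,\quad s=m_{10}+m_{11}.\]
Let $\Omega(\vw)$ be the set of pairs $(\sigma,\mu)$ with $\mu=W\mu$ and profile $\vw$. Then $F(\vw)=n^{-2m}|\Omega(\vw)|$ is the expected number of fixed points with this profile. The \emph{planted model} is the following experiment.
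\begin{enumerate}
\item Choose $\mu$ uniformly among the message vectors with $m_{ab}$ half-edges of each type $ab$.
\item Choose independent $\Po(dp)$ loads $Z_1,\dots,Z_n$, conditioned on $\sum_vU(Z_v)=\vw$. Give each vertex $v$ a set of $Z_v$ \emph{seats}.
\item Assign the half-edges of type $11$ to the seats in $\cN_1$, and those of type $10$ to the remaining seats, by uniformly random bijections. Put each half-edge of type $01$ at a uniform vertex of $\cN_\star\cup\cN_1$, and each of type $00$ at a uniform vertex of $\cN_0$. All these choices are independent.
\end{enumerate}

\begin{lemma}\label{lem:plant}
The planted model produces a uniformly random element of $\Omega(\vw)$, and
\begin{equation}\label{eq:exact}
F(\vw)=\frac{2^{m_{10}}\,m!\,m_{11}!}{(m_{00}/2)!\,(m_{11}/2)!}\;\theta^{m_{10}}(1-\theta)^{m_{00}}\,\frac{e^{dpn}}{(dpn)^s}\,\pr[S_n=\vw].
\end{equation}
\end{lemma}
\begin{proof}
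There are $2^{m_{10}}m!/((m_{00}/2)!\,m_{10}!\,(m_{11}/2)!)$ choices of $\mu$. By \eqref{eq:rules} the possible load vectors $z$ are those with $\sum_vU(z_v)=\vw$, and for given $\mu$ and $z$ the number of maps $\sigma$ is
\[\frac{m_{11}!\,m_{10}!}{\prod_vz_v!}\,(\theta n)^{m_{10}}((1-\theta)n)^{m_{00}}.\]
Step (3) picks one of these maps uniformly. Both assertions now follow from $\prod_v1/z_v!=e^{dpn}(dp)^{-s}\prod_v\pr[Z=z_v]$.
\end{proof}

\section{Proof strategy}\label{sec:strategy}

Write $\pr_{\vw}$ for probability in the planted model, and let $\cS$ be the event that $G_\sigma$ is simple and $\mu=\mu^\sigma$. Each $\sigma$ has exactly one $\mu^\sigma$, so Lemma~\ref{lem:plant} gives
\begin{equation}\label{eq:master}
\pr[\vw(\G)=\vw]=\frac{F(\vw)\,\pr_{\vw}[\cS]}{\pr[G_\sigma\text{ is simple}]}.
\end{equation}
We estimate the two factors in the numerator, always assuming that $m_{11}$ is even.

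\begin{proposition}\label{prop:success}
If $\Delta=O(n^{-1/2})$, then $\pr_{\vw}[\cS]\to(1-\gamma)^{3/2}e^{-d/2-d^2/4}$.
\end{proposition}

\begin{proposition}\label{prop:count}
The matrix $Q$ is positive definite, and if $\Delta\to0$, then
\[F(\vw)\sim\frac{\exp(-\frac n2\scal{Q^{-1}\Delta}\Delta+O(n|\Delta|^3))}{2(\pi dn)^2(1-\gamma)^{3/2}\sqrt{\det Q}}.\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fact~\ref{fact:gamma} gives $\gamma<1$. Substitute \eqref{eq:simple} and the two propositions into \eqref{eq:master}.
\end{proof}

\section{Proof of Proposition~\ref{prop:success}}\label{sec:success}

\noindent\emph{In this section we work in the planted model and assume that $\Delta=O(n^{-1/2})$.}

\subsection{Overview}
We first fix the loads. For $0\leq z\leq k-1$ let $\pi_z=\pr[\min\{Z,k-1\}=z]$. Call the loads \emph{typical} if $\max_vZ_v\leq\ln n$ and
\begin{equation}\label{eq:typical}
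\Big|\sum_v(Z_v)_j\one\big\{\min\{Z_v-j,k-1\}=z\big\}-n(dp)^j\pi_z\Big|\leq n^{0.9}\qquad(0\leq j\leq2,\ 0\leq z\leq k-1).
\end{equation}
For independent $\Po(dp)$ loads the sum has mean $n(dp)^j\pi_z$ by \eqref{eq:Z}, and its sixth central moment is $O(n^3)$. Also $\pr[Z>\ln n]=n^{-\omega(1)}$. So independent loads are typical with probability $1-O(n^{-2.4})$. By \eqref{eq:walk}, step (2) conditions on an event whose probability is of order $n^{-2}$. Hence the planted loads are typical with probability $1-o(1)$. \emph{For the rest of the section we condition on $\mu$ and on arbitrary typical loads.}

Loops and double edges count as cycles of lengths $1$ and $2$. The \emph{input} of a vertex on a cycle is the number of ones that it receives through half-edges outside the cycle, truncated at $k-1$. We use three notions.
\begin{itemize}
\item A cycle is \emph{forbidden} if all its inputs equal $k-2$ and some message on it is $0$.
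\item A \emph{$\star$-cycle} is a cycle in $\cN_\star$ whose messages are all $1$ in one direction and all $0$ in the other. Every $\star$-cycle is forbidden.
\item A \emph{stopping set} is a non-empty set of $00$-edges in which each vertex $v$ has degree either $0$ or at least $k-Z_v$. Note that $k-Z_v\geq2$ for $v\in\cN_0$.
\end{itemize}

\begin{lemma}\label{lem:det}
If there is a forbidden cycle, then $\mu\neq\mu^\sigma$. If $\mu\neq\mu^\sigma$, then there is a $\star$-cycle or a stopping set.
\end{lemma}

\begin{lemma}\label{lem:cycles}
Fix $L$. The numbers of forbidden and of non-forbidden cycles of lengths $\ell=1,\dots,L$ converge jointly to independent Poisson variables with means $3\gamma^\ell/(2\ell)$ and $d^\ell/(2\ell)$, respectively. With probability $1-o(1)$, no subgraph with at most $L$ edges has more edges than vertices.
\end{lemma}

\begin{lemma}\label{lem:large}
Fix $L$ and $\beta\in(\gamma,1)$. The probability that there is a $\star$-cycle or a stopping set with more than $L$ edges is at most $3\sum_{j>L}\beta^j+o(1)$.
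\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:success}]
For $L\geq2$ let $\cE_L$ be the event that $G_\sigma$ is simple and has no forbidden cycle of length at most $L$. By Lemma~\ref{lem:cycles},
\[\pr_{\vw}[\cE_L]\to\exp\Big(-\frac d2-\frac{d^2}4-\frac32\sum_{\ell\leq L}\frac{\gamma^\ell}\ell\Big).\]
By Lemma~\ref{lem:det} we have $\cS\subset\cE_L$, and on $\cE_L\setminus\cS$ there is a $\star$-cycle or a stopping set. If a stopping set has no more edges than vertices, then all its vertices have degree $2$ and hence load $k-2$, so it is a union of forbidden cycles. Therefore Lemmas~\ref{lem:cycles} and~\ref{lem:large} give $\pr_{\vw}[\cE_L\setminus\cS]\leq3\sum_{j>L}\beta^j+o(1)$. Let $n\to\infty$ and then $L\to\infty$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:det}}
Setting all messages on a forbidden cycle to $1$ produces $\mu'\geq\mu$ with $\mu'\neq\mu$. We have $W\mu'\geq W\mu=\mu$, and $W\mu'=1$ on the cycle because the inputs are $k-2$. Thus $\mu'\leq W\mu'$, and \eqref{eq:max} shows that $\mu\neq\mu^\sigma$.

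Conversely, suppose that $\mu\neq\mu^\sigma$. We have $\mu\leq\mu^\sigma$ by \eqref{eq:max}. For each message that is $0$ in $\mu$ and $1$ in $\mu^\sigma$, draw an arc from its sender to its recipient. As both vectors are fixed points,
\begin{equation}\label{eq:arcs}
\text{if an arc leaves $v$ through $h$, then at least $\max\{1,k-1-Z_v\}$ arcs enter $v$ through other half-edges.}
\end{equation}
In the digraph formed by the arcs, choose a strongly connected component $K$ that no arc enters from outside. By \eqref{eq:arcs} it contains an arc, so every vertex of $K$ is the tail of an arc within $K$. Vertices of $\cN_1$ send only ones under $\mu$, so $K\cap\cN_1=\emptyset$.

If $K\subset\cN_\star$, take a directed cycle of arcs in $K$. Its $\mu$-messages are $0$ along the arcs. They are $1$ in the opposite direction, since no $00$-edge meets $\cN_\star$. So it is a $\star$-cycle.

Otherwise $K$ meets $\cN_0$. By \eqref{eq:rules}, an arc with head in $\cN_0$ lies on a $00$-edge and has its tail in $\cN_0$. Hence $K\subset\cN_0$. By \eqref{eq:arcs}, the edges carrying the arcs within $K$ give each $v\in K$ degree at least $1+(k-1-Z_v)$. So they form a stopping set.\qed

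\subsection{Proof of Lemma~\ref{lem:cycles}}
Let $\rho_1=p$ and $\rho_0=\bar p$. In step (3) a half-edge of type $ab$ has $D_{ab}$ possible \emph{positions}, which are seats if $a=1$ and vertices if $a=0$. Since $D_{1b}=m_{1b}$, $D_{01}=\theta n$ and $D_{00}=n_0$,
\[m_{ab}\sim dn\rho_a\rho_b,\qquad D_{ab}\sim n(dp)^a\rho_b.\]
A bounded number of half-edges take prescribed possible positions, with no seat repeated, with probability asymptotic to the product of the corresponding $1/D_{ab}$. As the loads are at most $\ln n$, the expected number of subgraphs with $j$ edges and $i<j$ vertices is $O(n^j\cdot n^i(\ln n)^{2j}\cdot n^{-2j})=o(1)$ for fixed $j$. This proves the second assertion.

A cycle of length $\ell$ is described in $2\ell$ ways by half-edges $h_1,\dots,h_\ell$ from distinct edges such that $\sigma(\bar h_{i-1})=\sigma(h_i)=v_i$ for distinct vertices $v_i$, with indices modulo $\ell$. Let $a_ib_i$ be the type of $h_i$ and let $z_i$ be the input of $v_i$. The rules \eqref{eq:rules} for $h_i$ and $\bar h_{i-1}$ read
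\begin{equation}\label{eq:cyc}
b_i=\one\{z_i+b_{i-1}\geq k-1\},\qquad a_{i-1}=\one\{z_i+a_i\geq k-1\}.
\end{equation}
Fix a solution $(a_i,b_i,z_i)_{i\leq\ell}$ of \eqref{eq:cyc}. There are $(1+o(1))m_{a_ib_i}$ choices for $h_i$. The pair $h_i,\bar h_{i-1}$ needs a vertex and $j=a_i+b_{i-1}$ of its seats. By \eqref{eq:typical}, there are $(1+o(1))n(dp)^j\pi_{z_i}$ such choices that give input $z_i$, and by \eqref{eq:cyc} all of them are possible positions. Only $O(n^{\ell-1}(\ln n)^{2\ell})$ of the combined choices of positions repeat a vertex. So the expected number of descriptions with these types and inputs is asymptotically
\begin{equation}\label{eq:pattern}
\prod_{i=1}^\ell\frac{m_{a_ib_i}\cdot n(dp)^{a_i+b_{i-1}}\pi_{z_i}}{D_{a_ib_i}D_{b_ia_i}}\sim d^\ell\prod_{i=1}^\ell\pi_{z_i}.
\end{equation}

The map $u\mapsto\one\{z+u\geq k-1\}$ on $\{0,1\}$ is the identity if $z=k-2$ and is constant otherwise. Hence for given inputs \eqref{eq:cyc} has a unique solution, unless all inputs are $k-2$. In that case it has four solutions, three of which are forbidden. Thus \emph{every input sequence has exactly one non-forbidden solution}. Summing \eqref{eq:pattern} and dividing by $2\ell$ gives the mean $d^\ell/(2\ell)$ for non-forbidden cycles, and $3(d\pi_{k-2})^\ell/(2\ell)=3\gamma^\ell/(2\ell)$ for forbidden ones.

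The joint factorial moments count tuples of distinct cycles. For vertex-disjoint tuples the same count gives the product of the means. The union of any other tuple has more edges than vertices, so these tuples contribute $o(1)$. The method of moments completes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:large}}
\emph{$\star$-cycles.} Expose the seats of the half-edges of type $10$. A $\star$-cycle of length $j$ is given by $j$ of the $(k-1)n_\star$ half-edges seated in $\cN_\star$, such that the partner of each lands on the vertex of the next. The partners are independent and uniform on $\cN_\star\cup\cN_1$. Since $(k-1)n_\star/(\theta n)\to\gamma$, for large $n$ the expected number of such cycles is at most $\beta^j$ for all $j$.

\smallskip
\emph{Stopping sets with at most $\eps n$ edges.} The $M=m_{00}/2$ edges of type $00$ have independent uniform ends in $\cN_0$. By \eqref{eq:typical}, the number of vertices of load $k-2$ is $n_+\sim\gamma n/d$, and these are the only vertices that can have degree $2$ in a stopping set. So for every $0<u\leq1$ the expected number of stopping sets with $j$ edges is
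\begin{equation}\label{eq:gf}
\binom Mj\frac{(2j)!}{n_0^{2j}}\,[x^{2j}]\prod_{v\in\cN_0}\Big(1+\sum_{i\geq k-Z_v}\frac{x^i}{i!}\Big)\leq\frac{M^j\,(2j)!}{j!\,n_0^{2j}}\cdot\frac{\exp(n_+u^2/2+nu^3)}{u^{2j}}.
\end{equation}
For $j\leq n_+/2$ take $u^2=2j/n_+$. Stirling's formula gives $(2j)!/j!\leq2(4j/e)^j$, so \eqref{eq:gf} is at most
\[2\Big(\frac{2Mn_+}{n_0^2}\,e^{O(\sqrt{j/n})}\Big)^j.\]
Now $2M\sim dn\bar p^2$ and $n_0\sim n\bar p$, whence $2Mn_+/n_0^2\to\gamma$. Thus there is a constant $\eps>0$ such that, for large $n$, the bound is at most $2\beta^j$ for all $j\leq\eps n$.

\smallskip
\emph{Stopping sets with more than $\eps n$ edges.} Run Warning Propagation on the $00$-edges alone, starting from all ones, and let each vertex $v$ receive $Z_v$ extra ones in every round. By induction, the messages on a stopping set remain $1$ forever. This multigraph converges locally to the $\Po(d\bar p)$ Galton--Watson tree, with independent loads distributed as $Z$ given $Z\leq k-2$. So the probability that a given message is $1$ after $t$ rounds tends to $u_t$, where $u_0=1$ and, with independent summands,
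\[u_{t+1}=\pr[Z+\Po(d\bar pu_t)\geq k-1\mid Z\leq k-2]=\frac{\phi(p+\bar pu_t)-p}{\bar p}.\]
Hence $p+\bar pu_t=p_t$, and so $u_t\to0$. By Markov's inequality, a stopping set with more than $\eps n$ edges exists with probability at most $du_t/\eps+o(1)$ for every $t$. This probability is therefore $o(1)$.\qed

\section{Proof of Proposition~\ref{prop:count}}\label{sec:count}

Write $\po(j;\lambda)=e^{-\lambda}\lambda^j/j!$ and $D=dn/2$. Since $m=m_{00}/2+m_{10}+m_{11}/2$, formula \eqref{eq:exact} can be rewritten as
\begin{equation}\label{eq:three}
F(\vw)=\pr[S_n=\vw]\cdot\Big(\frac\theta p\Big)^se^{-dn(\theta-p)}\cdot\frac{\po(m_{00}/2;D(1-\theta)^2)\ \po(m_{11}/2;D\theta^2)}{\po(m;D)\ \po(m_{11};2D\theta^2)}.
\end{equation}
To expand the three factors, let $\va=(0,0,1,1)$, $\vb=(-p,-p,0,1)$ and $\vc=2\va-\vb$. The definitions give
\begin{equation}\label{eq:table}
\begin{gathered}
\Sigma\va=\frac pd\vg,\qquad\Sigma\vb=\frac{p^2}d\vr,\qquad\scal\vb\vr=1+\gamma,\qquad\scal\vc\vr=1-\gamma,\\
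\scal\ve\vg=\gamma,\qquad\scal\va\vg=1,\qquad\scal\vb\vg=p,\qquad\scal\vc\vg=2-p.
\end{gathered}
\end{equation}
In particular $T^{-1}=I-\vg\ve^*$ and $\det T=(1-\gamma)^{-1}$. Put
\[\vartheta=\theta-p=\scal\ve\Delta,\qquad\Xi=T^{-1}\Delta=\Delta-\vartheta\vg.\]

As $s=dn(p+\scal\va\Delta)+O(1)$, the logarithm of the middle factor of \eqref{eq:three} equals, up to $O(n|\Delta|^3)+o(1)$,
\[\frac{dn}p\Big(\vartheta\scal\va\Delta-\frac{\vartheta^2}2\Big)=\frac n2\scal{\Sigma^{-1}\Delta}\Delta-\frac n2\scal{\Sigma^{-1}\Xi}\Xi.\]
Here we used $\Sigma^{-1}\vg=(d/p)\va$ and $\scal\va\vg=1$. So this factor just replaces $\Delta$ by $\Xi$ in \eqref{eq:walk}. For the last factor, note that
\[\frac{m_{11}}{2m}-\theta^2=\scal\vb\Xi-\vartheta^2,\qquad\frac{m_{00}}{2m}-(1-\theta)^2=-\scal\vc\Xi-\vartheta^2.\]
By Stirling's formula, $\po(j;\lambda)\sim(2\pi\lambda)^{-1/2}\exp(-(j-\lambda)^2/(2\lambda)+O(|j-\lambda|^3/\lambda^2))$ when $j\sim\lambda\to\infty$. Applying this four times, we obtain
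\begin{equation}\label{eq:A}
F(\vw)\sim\frac{\sqrt2\,\exp(-\frac n2\scal{A\Xi}\Xi+O(n|\Delta|^3))}{(2\pi dn)^2\,\bar p\sqrt{\det\Sigma}},\qquad A=\Sigma^{-1}-\frac d{2p^2}\vb\vb^*+\frac d{2\bar p^2}\vc\vc^*.
\end{equation}

It remains to invert $A$. Recall the Sherman--Morrison formula: if $B$ is positive definite and $\kappa=1+\tau\scal u{Bu}>0$, then $B^{-1}+\tau uu^*$ is positive definite, with determinant $\kappa/\det B$ and inverse $B-(\tau/\kappa)(Bu)(Bu)^*$. We apply it twice, using \eqref{eq:table}. First take $B=\Sigma$, $u=\vb$ and $\tau=-d/(2p^2)$. Then $\kappa=(1-\gamma)/2>0$, and the inverse is
\[\Sigma_1=\Sigma+\frac{p^2}{d(1-\gamma)}\vr\vr^*.\]
Next take $B=\Sigma_1$, $u=\vc$ and $\tau=d/(2\bar p^2)$. Then $\Sigma_1\vc=(2p/d)\vg$ and $\kappa=1+p(2-p)/\bar p^2=\bar p^{-2}$. Hence $A$ is positive definite and
\[A^{-1}=\Sigma_1-\frac{2p^2}d\vg\vg^*,\qquad\det A^{-1}=\frac{2\bar p^2}{1-\gamma}\det\Sigma.\]
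Comparison with \eqref{eq:Q} shows that $Q=TA^{-1}T^*$. So $Q$ is positive definite, $\scal{A\Xi}\Xi=\scal{Q^{-1}\Delta}\Delta$ and $\det Q=2\bar p^2(1-\gamma)^{-3}\det\Sigma$. Substituting into \eqref{eq:A} proves the proposition, and with it Theorem~\ref{thm:main}.\qed

\begin{remark}\label{rem:table}
Figure~1 of \cite{CCKS} tabulates $\tilde Q=\bar\gamma^2Q$, where $\bar\gamma=1-\gamma$. To compare, put $\vt=\Sigma\ve=(p\bar pq,\ p\bar p(1-q),\ p\gamma/d-p^2\bar p,\ p^2\bar p)$. Since $T\vr=\vr$, $T\vg=\vg/\bar\gamma$ and $\scal\ve\vt=p\bar p$, formula \eqref{eq:Q} expands to
\[\tilde Q=\bar\gamma^2\Sigma+\bar\gamma\big(\vt\vg^*+\vg\vt^*+p^2\vr\vr^*/d\big)+(p\bar p-2p^2/d)\,\vg\vg^*.\]
With $\chi=p\bar p+p(1+\gamma)(\bar\gamma-p)/d$, this gives
\begin{align*}
\tilde Q\ve&=\bar\gamma\vt+(p\bar p-2p^2\gamma/d)\vg,\\
\tilde Q_{22}&=\bar\gamma^2p(1-q)(\bar p+pq)+\bar\gamma dp^2q(2\bar p(1-q)+q)+dp^3q^2(d\bar p-2p),\\
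\tilde Q_{24}&=2\bar\gamma p^2(\bar p+pq)+2p^3q(d\bar p-p(1+\gamma)),\\
\tilde Q_{44}&=4p^3\bar p+2p^2(1+\gamma)(\bar\gamma-p^2(1+\gamma))/d,\\
\tilde Q_{23}+\tilde Q_{24}&=\bar\gamma p(\bar p+(3p-1)q)+p^2q(d\bar p-2p),\\
\tilde Q_{34}+\tilde Q_{44}&=2p\chi,\qquad\tilde Q_{33}+\tilde Q_{34}=(1-2p)\chi.
\end{align*}
These ten scalar equations determine a symmetric $4\times4$ matrix. Substituting $k=1+\gamma/q$ in the tabulated entries gives the same ten expressions.
\end{remark}

\section{Proof of Theorem~\ref{thm:two}}\label{sec:two}

We have to sum over $n_\star$ and $m_{10}$, including values outside the range of Theorem~\ref{thm:main}. The following lemma disposes of the distant ones.

\begin{lemma}\label{lem:tail}
For all $\eps,\xi>0$ we have $\pr[X\geq np(1-q)-\xi\sqrt n,\ |\Delta(\vw(\G))|>\eps]=o(1/n)$.
\end{lemma}
\begin{proof}
By \eqref{eq:simple} we may work with $G_\sigma$ for uniform $\sigma$. The depth-$r$ neighbourhood of a root (a vertex or a half-edge) consists of the edges that meet a vertex at distance less than $r$ from it. The number of roots for which this is a given finite tree changes by $O(1)$ when one half-edge is moved. Moreover, finitely many trees carry all but an arbitrarily small part of the limiting distribution. So by Azuma's inequality, the frequency of any bounded-depth property is within any fixed tolerance of its probability on the $\Po(d)$ tree, except with exponentially small probability. We apply this to finitely many properties, and we assume that $X\geq np(1-q)-\xi\sqrt n$.

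Let $\mu^t=W^t\one$, and let $K_t$ be the set of vertices of load at least $k$ under $\mu^t$. These sets decrease to the vertex set $K$ of the core. Fix $\ell\leq t$ and suppose that $\mu^t_{h_0}>\mu^\sigma_{h_0}$. Tracing the discrepancy back, for $i=0,\dots,\ell-1$ we find a half-edge $h_{i+1}\neq\bar h_i$ at the vertex $v_i=\sigma(\bar h_i)$ with $\mu^{t-i-1}_{h_{i+1}}>\mu^\sigma_{h_{i+1}}$. Each $v_i$ sends a $0$ under $\mu^\sigma$, so $v_i\notin K$. Hence one of the following holds.
\begin{enumerate}
\item[(a)] Some $v_i$ lies in $K_{t-\ell}\setminus K$.
\item[(b)] Each $v_i$ receives exactly $k-2$ ones under $\mu^{t-i-1}$ through half-edges other than $\bar h_i$ and $h_{i+1}$.
\end{enumerate}
On the tree, the expected number of paths from $h_0$ that satisfy (b) is $\prod_{i<\ell}\phi'(p_{t-i-1})\leq\gamma^\ell$, by Fact~\ref{fact:gamma}.

Given $\eta>0$, choose $\ell$ with $\gamma^\ell<\eta$. Next choose $L$ so that, on the tree, a vertex of degree greater than $L$ lies within distance $\ell$ of $h_0$ with probability less than $\eta$. Finally choose $t$ so large that $\pr[\Po(dp_{t-\ell})\geq k]-p(1-q)<\eta/(\ell L^\ell)$, which gives $|K_{t-\ell}\setminus K|\leq\eta n/(\ell L^\ell)$. Then $O(\eta n)$ half-edges $h_0$ satisfy (b) or are within distance $\ell$ of a vertex of degree greater than $L$. Each vertex of $K_{t-\ell}\setminus K$ accounts for at most $\ell L^\ell$ of the others. Thus $\mu^t$ and $\mu^\sigma$ differ in $O(\eta n)$ places, and their profiles differ by $O(\eta n)$.

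The normalised profile of $\mu^t$ is within $\eta$ of its value on the tree, namely
\[\big(\pr[\Po(dp_t)=k-1],\ \pr[\Po(dp_t)\geq k],\ p_t(1-p_t),\ p_t^2\big).\]
This tends to $\vnu$ as $t\to\infty$. So $|\Delta|\leq\eps$ if $\eta$ is small and $t$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Sum $\pr[\vw(\G)=(n_\star,x,m_{10},2y)]$ over $n_\star$ and $m_{10}$. By Lemma~\ref{lem:tail}, if $\eps_n\to0$ slowly enough, then the terms with $|\Delta|>\eps_n$ contribute $o(1/n)$. By \eqref{eq:master} and Proposition~\ref{prop:count}, each remaining term is $O(n^{-2}e^{-2cn|\Delta|^2})$ for some constant $c>0$. Hence for any constant $C$ those with $|\Delta|>C/\sqrt n$ contribute $O(e^{-cC^2}/n)$. Theorem~\ref{thm:main} applies to all other terms, which form a Riemann sum in $(\Delta_1,\Delta_3)$ with cells of area $1/(2mn)$. Letting $n\to\infty$ and then $C\to\infty$, we obtain
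\[\pr[X=x,Y=y]\sim dn^2\int_{\mathbb R^2}\frac{\exp(-\frac n2\scal{Q^{-1}\Delta}\Delta)}{2(\pi dn)^2\sqrt{\det Q}}\,\mathrm d\Delta_1\,\mathrm d\Delta_3=\frac{\exp(-\frac n2\scal{R^{-1}\delta}\delta)}{\pi dn\sqrt{\det R}}.\qedhere\]
\end{proof}

\end{document}
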